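\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{booktabs,array}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Uone}{\mathrm{U}(1)}
\newcommand{\B}{\mathcal{B}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ot}{\otimes}
\newcommand{\pair}[2]{\langle#1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Unitary Yang--Baxter operators from bicharacters]
{Unitary Yang--Baxter Operators from Bicharacters: A Term-by-Term Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16T25; Secondary 20F36, 20C08}
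\keywords{Yang--Baxter operators, bicharacters, Hecke algebras, localization}

\begin{document}

\begin{abstract}
Galindo and Rowell recently attached three families of unitary Yang--Baxter
operators to a finite metric group. The smallest member of the third family
answers an existence question of Lechner and localizes the Hecke algebra tower
of \(SU(3)_3\).

We give a short proof of these results. Once its phases are absorbed into the
Pauli words, each operator is a plain sum of unitaries whose products are
governed by one bicharacter. The two sides of the braid relation then agree
term by term. We also prove directly that local dimension \(4\) is minimal in
Lechner's problem and that the three families have finite braid images.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A unitary solution of the Yang--Baxter equation represents every braid group
on the tensor powers of one Hilbert space. Such solutions are hard to find,
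and a candidate has to satisfy a large system of cubic equations. It is
therefore useful to have constructions in which these equations hold for a
visible reason.

Two existence problems motivate the examples studied here. Rowell and Wang
\cite{RW} asked which braid representations coming from anyons can be
\emph{localized}, that is, realized faithfully by a single Yang--Baxter
operator. The Hecke algebra quotients \(H_n(3,6)\) associated with
\(SU(3)_3\) were a test case \cite{Rowell,GHR}. Lechner \cite{Lechner}
classified the unitary solutions with two eigenvalues, except for the
existence of the classes \([e^{\pi\ii/3},1/2,d]\) with \(d>2\) even.

The main construction of Galindo and Rowell \cite{GR} settles the test case
and the case \(d=4\). They show that a finite metric group gives three
families of unitary Yang--Baxter operators \cite[Theorem~4.8 and
Corollary~4.9]{GR}. They then prove that a quaternionic member of Family III
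lies in \([e^{\pi\ii/3},1/2,4]\), that it strictly localizes \(H_n(3,6)\), and
that no smaller local dimension is possible \cite[Theorems~13.2 and~13.3,
Corollary~13.4]{GR}. We reprove these statements in full, for the same
operators, in Theorems~\ref{thm:families}, \ref{thm:localization}
and~\ref{thm:minimal}.

The proof in \cite{GR} passes through towers of twisted group algebras. The
braid relation is converted into an equation between character sums, this
equation is checked separately for each family, and the result is transported
to tensor powers. Localization is deduced from faithfulness of a tower
representation and an embedding theorem of Rowell \cite{Rowell}. Minimality
is quoted from \cite{Lechner}, through the classification of unitary solutions
in dimension \(2\), which rests on \cite{Hietarinta,Dye}.

We replace the towers and character sums by one identity between monomials.
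Up to a scalar, each operator has the form \(\sum_gW^g\), and
\[
  W_1^a\,W_2^b\,W_1^c=W_2^{\theta c}\,W_1^{a+c}\,W_2^{b-\theta c}
\]
for an automorphism \(\theta\) of the indexing group. Summing over \(a,b,c\)
gives the Yang--Baxter equation (Theorem~\ref{thm:criterion}). The Hecke
relation of the quaternionic operator then follows from unitarity, and
localization follows from one partial trace. The only result we quote beyond
linear algebra is Ocneanu's theorem on Markov traces, which is needed to define
\(H_n(3,6)\).

Several ingredients have earlier sources. Gaussian braid elements go back to
Goldschmidt and Jones \cite{GJ,JonesCMP}, as does the quaternionic element
recorded in \cite{Rowell}; the framework of \cite{GKRZ} contains both. The work
closest to Theorem~\ref{thm:criterion} is that of Date, Jimbo, Miki and Miwa
\cite{DJMM}, who attach braid representations to every nonsingular bilinear
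form on \((\Z/N\Z)^l\) with \(N\) odd. We make no claim to the idea of using
nonsymmetric forms. Their parity assumption excludes the group
\((\Z/2\Z)^2\) needed for Lechner's problem. Our automorphism \(\theta\) for
Family III appears in \cite[Proposition~4.7]{GR} as a change of variables in a
Fourier sum. The passage from a Markov trace to a faithful representation
follows \cite[Section~3]{Rowell}. Finally, Galindo \cite{Galindo} has since
localized every weakly integral object of a braided fusion category. For the
generating object of \(SU(3)_3\), his construction has local dimension \(48\).

The paper is arranged as follows. Section~\ref{sec:bicharacters} proves the
monomial identity, and Section~\ref{sec:families} applies it to the three
families. Section~\ref{sec:quaternionic} treats Lechner's class and
localization; a reader interested only in the existence of a four-dimensional
solution may skip Section~\ref{sec:families}. Section~\ref{sec:finite}, which
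is not needed for the main results, recovers the finiteness of the braid
images. Section~\ref{sec:conclusion} records what remains open.

\section{Bicharacters and the braid relation}
\label{sec:bicharacters}

We show that two commutation relations imply both unitarity and the braid
relation, and then realize them for every nondegenerate bicharacter.

\subsection{The monomial identity}

Let \(V\) be a finite-dimensional Hilbert space. For \(T\in\End(V\ot V)\),
write \(T_i\) for the copy of \(T\) on factors \(i\) and \(i+1\) of
\(V^{\ot n}\). A \emph{unitary Yang--Baxter operator} on \(V\) is a unitary
\(R\in\End(V\ot V)\) with \(R_1R_2R_1=R_2R_1R_2\). It defines representations
\(\sigma_i\mapsto R_i\) of the braid groups \(\B_n\), and \(\dim V\) is its
\emph{local dimension}.

Let \(G\) be a finite abelian group and let \(\beta:G\times G\to\Uone\) be a
bicharacter, not necessarily symmetric. We assume that \(\beta\) is
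nondegenerate, so that \(h\mapsto\beta(h,\cdot)\) and
\(h\mapsto\beta(\cdot,h)\) both identify \(G\) with its character group. Let
\(\theta\) be an automorphism of \(G\) with
\(\beta(\theta g,\theta h)=\beta(g,h)\). A \emph{\((\beta,\theta)\)-system} on
\(V\) is a family of unitaries \(W^g\in\End(V\ot V)\), \(g\in G\), such that
\begin{align}
  W^gW^h&=\beta(g,h)\,W^{g+h},\label{eq:same}\\
  W_2^hW_1^g&=\beta(\theta g,h)\,W_1^gW_2^h\label{eq:adjacent}
\end{align}
for all \(g,h\in G\). In particular \(W^0=I\). Put
\[
  r=|G|^{-1/2}\sum_{g\in G}W^g.
\]

\begin{theorem}\label{thm:criterion}
For every \((\beta,\theta)\)-system, \(r\) is a unitary Yang--Baxter operator.
\end{theorem}

\begin{proof}
By \eqref{eq:same}, \((W^g)^*W^{g+t}=\beta(g,t)^{-1}W^t\). Hence
\[
  r^*r=|G|^{-1}\sum_{t\in G}\Bigl(\sum_{g\in G}\beta(g,t)^{-1}\Bigr)W^t=I,
\]
because the inner sum vanishes for \(t\neq0\).

For \(a,b,c\in G\), relations \eqref{eq:same} and \eqref{eq:adjacent} give
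\begin{align*}
  W_1^a\,W_2^b\,W_1^c
  &=\beta(a,c)\,\beta(\theta c,b)\;W_1^{a+c}W_2^b,\\
  W_2^{\theta c}\,W_1^{a+c}\,W_2^{b-\theta c}
  &=\beta(\theta a+\theta c,\theta c)\,\beta(\theta c,b-\theta c)\;
    W_1^{a+c}W_2^b.
\end{align*}
In the second line the factors \(\beta(\theta c,\theta c)^{\pm1}\) cancel, and
\(\beta(\theta a,\theta c)=\beta(a,c)\). The two monomials are therefore equal.
Since \((a,b,c)\mapsto(\theta c,\,a+c,\,b-\theta c)\) is a bijection of
\(G^3\), summation gives \(r_1r_2r_1=r_2r_1r_2\).
\end{proof}

\subsection{A realization for every bicharacter}

Let \(V=\C[G]\), with orthonormal basis \(\{e_x:x\in G\}\), and define
\begin{equation}\label{eq:standard}
  W^g(e_x\ot e_y)=\beta(g,x-y)\,e_{x+g}\ot e_y.
\end{equation}

\begin{cor}\label{cor:standard}
The operators \eqref{eq:standard} form a \((\beta,\id)\)-system. Thus
\[
  R_\beta(e_x\ot e_y)=|G|^{-1/2}\sum_{g\in G}\beta(g,x-y)\,e_{x+g}\ot e_y
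\]
defines a unitary Yang--Baxter operator of local dimension \(|G|\).
\end{cor}

\begin{proof}
Replacing \(x\) by \(x+h\) multiplies \(\beta(g,x-y)\) by \(\beta(g,h)\), which
gives \eqref{eq:same}. Replacing \(y\) by \(y+h\) multiplies it by
\(\beta(g,h)^{-1}\), which gives \eqref{eq:adjacent} with \(\theta=\id\).
\end{proof}

\section{The three metric families}
\label{sec:families}

We recall the operators of \cite[Section~4]{GR} and identify the bicharacter
behind each of them.

Let \(A\) be a finite abelian group with a nondegenerate symmetric bicharacter
\(\pair{\cdot}{\cdot}\). A \emph{quadratic phase with polarization} \(B\) is a
function \(Q:A\to\Uone\) with \(Q(a+b)=Q(a)Q(b)B(a,b)\). On \(\C[A]\), the
Pauli operators \(X_ae_x=e_{x+a}\) and \(Z_ae_x=\pair{a}{x}e_x\) satisfy
\begin{equation}\label{eq:Pauli}
  Z_bX_a=\pair{a}{b}X_aZ_b.
\end{equation}

For Family I, choose \(\epsilon=\pm1\) and \(Q\) with polarization
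\(\pair{a}{b}^\epsilon\). On \(V=\C[A]\), put
\[
  R^{\mathrm I}=|A|^{-1/2}\sum_{a\in A}W^a,
  \qquad W^a=Q(a)\,X_a\ot Z_a.
\]

For Family \(\mathrm{II}_E\), choose an automorphism \(E\) of \(A\) with
\(\pair{Ea}{b}=\pair{a}{Eb}\), and phases \(Q\) and \(P\) with polarizations
\(\pair{Ea}{b}\) and \(\pair{E^{-1}a}{b}\). Let
\(\gamma(P)=|A|^{-1/2}\sum_aP(a)\). On \(V=\C[A]\), put
\[
  R^{\mathrm{II}}=\overline{\gamma(P)}\,|A|^{-1}\sum_{a,b\in A}W^{(a,b)},
  \qquad W^{(a,b)}=Q(a)P(b)\,X_aZ_b\ot X_{-a}Z_b.
\]
The ordinary Family II is the case \(E=\id\).

For Family III, choose \(Q\) with polarization \(\pair{a}{b}\). On
\(V=\C[A]\ot\C[A]\), put
\[
  R^{\mathrm{III}}=|A|^{-1}\sum_{a,b\in A}W^{(a,b)},
  \qquad
  W^{(a,b)}=\frac{(X_{-b}\ot Z_a)\ot(Z_aX_{-b}\ot X_{-b})}{Q(a)Q(b)}.
\]

\begin{theorem}\label{thm:families}
The operators \(R^{\mathrm I}\), \(R^{\mathrm{II}}\) and \(R^{\mathrm{III}}\)
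are unitary Yang--Baxter operators.
\end{theorem}

\begin{proof}
Take \(G=A\), \(g=a\), \(h=c\) for Family I, and \(G=A\oplus A\), \(g=(a,b)\),
\(h=(c,d)\) for the other two. We claim that the \(W^g\) form a
\((\beta,\theta)\)-system for the following data.
\[
\begin{array}{@{}llll@{}}
\toprule
\textup{family}&\beta(g,h)&\theta g&\beta(\theta g,h)\\
\midrule
\mathrm I&\pair{a}{c}^{-\epsilon}&\epsilon a&\pair{a}{c}^{-1}\\[2pt]
\mathrm{II}_E&\pair{Ea}{c}^{-1}\pair{E^{-1}b}{d}^{-1}&(E^{-1}b,\,Ea)
  &\pair{a}{d}^{-1}\pair{b}{c}^{-1}\\[2pt]
\mathrm{III}&\pair{a}{c}\pair{b}{c}\pair{b}{d}&(-a-b,\,a)
  &\pair{a}{d}\pair{b}{c}^{-1}\\
\bottomrule
\end{array}
\]
Each \(\beta\) is nondegenerate because \(\pair{\cdot}{\cdot}\) is.
Substituting \(\theta h\) for \(h\) in the last column returns \(\beta(g,h)\),
so \(\theta\) preserves \(\beta\).

Consider \eqref{eq:same}. In Families I and \(\mathrm{II}_E\) the Pauli words
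multiply without a phase; in the latter, the contributions
\(\pair{b}{c}^{\pm1}\) of the two tensor factors cancel. Thus \(\beta\) comes
from the polarizations alone. In Family III the polarization contributes
\(\pair{a}{c}\pair{b}{d}\), and the product \((Z_aX_{-b})(Z_cX_{-d})\)
contributes \(\pair{b}{c}\).

For \eqref{eq:adjacent}, only the middle copy of \(V\) matters. There the pair
\((W_1^g,W_2^h)\) acts, in the three cases, by
\[
  (Z_a,\ X_c),\qquad
  (X_{-a}Z_b,\ X_cZ_d),\qquad
  (Z_aX_{-b}\ot X_{-b},\ X_{-d}\ot Z_c).
\]
By \eqref{eq:Pauli}, the commutation scalars are those in the last column.
This proves the claim.

Theorem~\ref{thm:criterion} now applies, and it remains to see that
\(|\gamma(P)|=1\). Form the Family I operator from the pairing
\(\pair{E^{-1}a}{b}\) and the phase \(P\). It is unitary, and it has the
eigenvalue \(\gamma(P)\) on the vector \((\sum_xe_x)\ot e_0\).
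\end{proof}

\section{The quaternionic specialization}
\label{sec:quaternionic}

We now specialize to a bicharacter on a group of order \(4\). Throughout this
section \(q=e^{\pi\ii/3}\), so that \(q^2=q-1\) and \(q^3=-1\).

\subsection{The local operator and strict localization}

Lechner's class \([q,\eta,d]\) consists of the unitary Yang--Baxter operators
of local dimension \(d\) that have spectrum \(\{-1,q\}\) and whose
\((-1)\)-eigenspace has dimension \(\eta d^2\) \cite[Section~3]{Lechner}.

The Hecke algebra \(H_n(q)\) is the quotient of \(\C\B_n\) by the relations
\((\sigma_i+1)(\sigma_i-q)=0\). It is generated by the idempotents
\(p_i=(q-\sigma_i)/(1+q)\). By Ocneanu's theorem
\cite[Theorem~5.1]{JonesHecke}, there is a unique linear functional \(\tr\) on
\(\bigcup_nH_n(q)\) such that
\begin{equation}\label{eq:Markov}
  \tr(1)=1,\qquad \tr(xy)=\tr(yx),\qquad
  \tr(xp_n)=\tfrac12\tr(x)\quad\text{for }x\in H_n(q).
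\end{equation}
The algebra associated with \(SU(3)_3\) is, by definition
\cite{Wenzl}, \cite[Sections~2--3]{Rowell},
\[
  H_n(3,6)=H_n(q)/J_n,\qquad
  J_n=\{x\in H_n(q):\tr(xy)=0\text{ for all }y\in H_n(q)\}.
\]
An operator \(R\) is a \emph{strict localization} of this tower if
\(\sigma_i\mapsto R_i\) induces a faithful representation of \(H_n(3,6)\) for
every \(n\). The Temperley--Lieb quotient of \(H_n(q)\) is defined by
\(p_ip_{i\pm1}p_i=q(1+q)^{-2}p_i=\frac13p_i\).

On \(G=(\Z/2\Z)^2\), let
\[
  \beta_0\bigl((a,b),(c,d)\bigr)=(-1)^{ac+bc+bd}.
\]
Then \(\beta_0(g,g)=-1\) for every \(g\neq0\); in particular \(\beta_0\) is
nondegenerate. We have two systems with this bicharacter and \(\dim V=4\). One
is \eqref{eq:standard}. The other is Family III for \(A=\Z/2\Z\),
\(\pair{a}{b}=(-1)^{ab}\) and \(Q(1)=-\ii\). In both, the partial trace over
the second factor satisfies
\begin{equation}\label{eq:traceless}
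  \Tr_2(W^g)=0\qquad(g\neq0).
\end{equation}
Indeed, \(\sum_y\beta_0(g,y)=0\) in the first case, and \(Z_aX_b\ot X_b\) is
traceless in the second. For either system, put
\[
  R=q^2r=\frac{q^2}{2}\sum_{g\in G}W^g.
\]
The second system gives exactly the operator of \cite[Theorem~13.2]{GR}. The
first gives \(q^2\) times a real block-diagonal matrix with four
\(4\times4\) blocks, all of whose entries are \(\pm\frac12\).

\begin{theorem}\label{thm:localization}
The operator \(R\) belongs to \([e^{\pi\ii/3},1/2,4]\) and is a strict
localization of the tower \(H_n(3,6)\). For \(n\geq3\), its Hecke
representation does not factor through the Temperley--Lieb quotient.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:criterion}, \(R\) is a unitary Yang--Baxter operator. For
\(g\neq0\) we have \((W^g)^2=-I\), hence \((W^g)^*=-W^g\). Therefore
\(r+r^*=I\). As \(r\) is unitary, its eigenvalues lie in \(\{q,q^{-1}\}\), and
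so \((R+I)(R-qI)=0\). Let \(\Pi=(qI-R)/(1+q)\) be the orthogonal projection
onto the \((-1)\)-eigenspace. By \eqref{eq:traceless},
\begin{equation}\label{eq:partial}
  \Tr_2(\Pi)=\frac{4q-2q^2}{1+q}\,I=2I.
\end{equation}
Thus \(\Pi\) has rank \(8\), and \(R\in[q,1/2,4]\).

Let \(\pi_n:H_n(q)\to\End(V^{\ot n})\) be the representation
\(p_i\mapsto\Pi_i\). The functionals \(4^{-n}\Tr\circ\pi_n\) are compatible
normalized traces. Tracing out the last tensor factor and using
\eqref{eq:partial} gives the third condition in \eqref{eq:Markov}. By
uniqueness,
\[
  \tr(x)=4^{-n}\,\Tr\,\pi_n(x)\qquad(x\in H_n(q)).
\]
It follows that \(\ker\pi_n\subseteq J_n\). Conversely, let \(x\in J_n\). The
image of \(\pi_n\) is generated by self-adjoint operators, so
\(\pi_n(x)^*=\pi_n(y)\) for some \(y\). Then
\(\Tr(\pi_n(x)\pi_n(x)^*)=4^n\tr(xy)=0\), and \(\pi_n(x)=0\). Hence
\(\ker\pi_n=J_n\), which is strict localization.

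Finally, \(\tr(p_1p_2p_1)=\frac14\) while \(\tr(\frac13p_1)=\frac16\). So
\(\Pi_1\Pi_2\Pi_1\neq\frac13\Pi_1\).
\end{proof}

\subsection{The smallest local dimension}

The following fact is obtained in \cite[Section~2]{Lechner} from the subfactor
theory of \cite{CL}. We include a finite-dimensional proof. Write \(\tau\) for
the normalized trace on a matrix algebra.

\begin{lemma}\label{lem:partial}
If a unitary Yang--Baxter operator \(S\) on \(V\) has no pair of eigenvalues
\(\lambda,-\lambda\), then both partial traces of \(S\) are scalar.
\end{lemma}

\begin{proof}
Let \(K=(\id\ot\tau)(S)\) and \(\epsilon=\pm1\). The braid relation gives
\(S_1^\epsilon S_2S_1^{-\epsilon}=S_2^{-\epsilon}S_1S_2^\epsilon\). Apply
\(\id\ot\tau\ot\tau\), which is unaffected by conjugation by \(S_2\), to obtain
\[
  (\id\ot\tau)\bigl(S^\epsilon(I\ot K)S^{-\epsilon}\bigr)=K.
\]
This says that \(K\ot I\) is the Hilbert--Schmidt orthogonal projection of
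\(S^\epsilon(I\ot K)S^{-\epsilon}\) onto \(\End(V)\ot I\). The two operators
have the same norm, so
\[
  S^\epsilon(I\ot K)S^{-\epsilon}=K\ot I\qquad(\epsilon=\pm1).
\]
Hence \(I\ot K\) commutes with \(S^2\). By hypothesis \(S\) is a polynomial in
\(S^2\), so \(I\ot K=K\ot I\), and \(K\) is scalar. For the other partial
trace, conjugate \(S\) by the flip of \(V\ot V\); the result is again a unitary
Yang--Baxter operator with the same spectrum.
\end{proof}

\begin{theorem}\label{thm:minimal}
The least \(d\) for which \([e^{\pi\ii/3},1/2,d]\) is nonempty is \(4\).
\end{theorem}

\begin{proof}
Since \(d^2/2\) must be an integer, it suffices by
Theorem~\ref{thm:localization} to exclude \(d=2\). Suppose that
\(S\in[q,1/2,2]\). Then \(S=\frac12q^2(I-\ii\sqrt3\,H)\) for a traceless
self-adjoint involution \(H\), and the braid relation expands to
\begin{equation}\label{eq:H}
  H_1H_2H_1-H_2H_1H_2=\tfrac13(H_1-H_2).
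\end{equation}

By Lemma~\ref{lem:partial}, both partial traces of \(H\) vanish. So \(H\) lies
in the tensor square of the real three-dimensional space of traceless
self-adjoint \(2\times2\) matrices. The singular value decomposition gives
\(H=\sum_{j=1}^3t_jM_j\ot N_j\), where the \(t_j\) are real and \((M_j)\),
\((N_j)\) are bases of that space, orthonormal with respect to \(\tau\). Each
such basis consists of three anticommuting involutions. Therefore
\[
  I=H^2=\Bigl(\sum_jt_j^2\Bigr)I+2\sum_{j<k}t_jt_k\,M_jM_k\ot N_jN_k.
\]
The four operators on the right are linearly independent, so exactly one
\(t_j\) is nonzero, and it equals \(\pm1\). Thus \(H=M\ot N\) for traceless
self-adjoint involutions \(M,N\). Now
\[
  H_1H_2H_1=I\ot NMN\ot N,\qquad H_2H_1H_2=M\ot MNM\ot I.
\]
Applying \(\tau\) to the first factor of \eqref{eq:H} gives
\(NMN\ot N=-\frac13M\ot N\). The left side is unitary and the right side is
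not, a contradiction.
\end{proof}

\section{Clifford normalization and finite image}
\label{sec:finite}

Relation \eqref{eq:same} also gives \cite[Theorem~8.4 and Corollary~8.5]{GR}.
As in \cite{Rowell,GR}, we let the braid group act on a finite group by
conjugation and control the scalars by determinants. The conjugation can be
computed for all three families at once.

\begin{lemma}\label{lem:conjugation}
Fix a \((\beta,\theta)\)-system and \(1\leq i<n\). If an invertible operator
\(Y\) on \(V^{\ot n}\) commutes with every \(W_i^g\) up to a scalar, then
\(r_iYr_i^{-1}=W_i^hY\) for some \(h\in G\).
\end{lemma}

\begin{proof}
Write \(YW_i^gY^{-1}=\chi(g)W_i^g\). By \eqref{eq:same}, \(\chi\) is a
character, so \(\chi=\beta(h,\cdot)^{-1}\) for some \(h\). Then
\[
  W_i^h\,Yr_iY^{-1}
  =|G|^{-1/2}\sum_{g\in G}\chi(g)\beta(h,g)\,W_i^{h+g}=r_i.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:finite}
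For every \(n\geq2\), the representations of \(\B_n\) defined by
\(R^{\mathrm I}\), \(R^{\mathrm{II}}\) and \(R^{\mathrm{III}}\) have finite
image.
\end{theorem}

\begin{proof}
Consider first the operator \(r\) of any of the three systems. Let \(\Gamma\)
be the group generated by the \(W_i^g\) and by the Pauli operators on all
factors \(\C[A]\) of \(V^{\ot n}\). These finitely many generators have finite
order, by \eqref{eq:same} in the case of \(W_i^g\), and commute up to roots of
unity. Hence \(\Gamma\) is finite. It acts irreducibly because it contains the
Pauli operators, and each \(r_i\) normalizes it by
Lemma~\ref{lem:conjugation}. By Schur's lemma, the group
\(\langle r_1,\dots,r_{n-1}\rangle\) is finite modulo scalars.

In particular \(r^k=\lambda I\) for some \(k\geq1\). The \(W^g\) are multiples
of distinct Pauli words, hence linearly independent, and
\[
  rW^h=|G|^{-1/2}\sum_{s\in G}\beta(s,h)\,\beta(h,h)^{-1}\,W^s.
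\]
So left multiplication by \(r\) on their span has matrix \(F\Delta\), where
\(F_{s,h}=|G|^{-1/2}\beta(s,h)\) and \(\Delta\) is a diagonal matrix of roots
of unity. Since \(FF^{\mathsf T}\) is the permutation matrix of
\(s\mapsto-s\), the number \(\lambda^{|G|}=\det(F\Delta)^k\) is a root of
unity. Thus \(r\) has finite order \(m\). Every element of
\(\langle r_1,\dots,r_{n-1}\rangle\) then has determinant an \(m\)-th root of
unity. This group therefore contains only finitely many scalars, and it is
finite.

This settles Families I and III. In Family \(\mathrm{II}_E\) we have
\(R^{\mathrm{II}}=\overline{\gamma(P)}\,r\), and \(\gamma(P)\) is a root of
unity because it is an eigenvalue of a Family I operator.
\end{proof}

\section{Conclusion and outlook}
\label{sec:conclusion}

The three metric families are instances of one pair of commutation relations,
under which the braid relation is a bijection between monomials. The
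exceptional Hecke operator arises when \(|G|=4\) and \(\beta(g,g)=-1\) for all
\(g\neq0\).

We have not treated the dimension-\(8\) cyclic families, the link invariants,
or the computer searches of \cite{GR}. Tensoring the operator of
Theorem~\ref{thm:localization} with an identity shows that
\([e^{\pi\ii/3},1/2,d]\) is nonempty whenever \(4\mid d\). Our arguments do not
decide the dimensions \(d=6,10,14,\dots\).

\end{document}
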